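\documentclass[11pt,a4paper]{amsart}
\usepackage{a4wide}
\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage[shortlabels]{enumitem}

\theoremstyle{plain}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{thm}[lem]{Theorem}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{corC}{Corollary C}
\newtheorem*{thmD}{Theorem D}
\theoremstyle{definition}
\newtheorem{defn}[lem]{Definition}
\newtheorem{ex}[lem]{Example}
\newtheorem*{rem*}{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\IA}{IA}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\newcommand{\clC}{\widehat{\C}}
\newcommand{\bd}{\partial}
\newcommand{\bdd}{\partial\D}
\newcommand{\PP}{\mathcal P}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title{Invariant accesses from Fatou components of infinite degree}
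\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $U$ be a simply connected invariant Fatou component of a meromorphic map $f$. We prove that if $f$ has infinite degree on $U$, then $U$ has infinitely many invariant accesses, and each of them leads to infinity or to a weakly repelling fixed point. Bara\'nski, Fagella, Jarque and Karpi\'nska found infinitely many such accesses under an additional hypothesis on the associated inner function. We show that this hypothesis fails for the Newton map of a generic entire function. Our result implies that infinity is accessible from every invariant Fatou component of every Newton map, which answers a question of these authors.
\end{abstract}

\maketitle

\section{Introduction}

Let $f:\C\to\clC$ be a meromorphic map, either transcendental or rational of degree at least two. Its \emph{Fatou set} is the largest open set on which the iterates are defined and normal, and the complement is the \emph{Julia set}. Suppose that $U\subset\C$ is a simply connected component of the Fatou set with $f(U)\subset U$. A Riemann map $\varphi:\D\to U$ conjugates $f|_U$ to an inner function $g$. This paper concerns the following question: which fixed points of $g$ on the unit circle give curves in $U$ that land on $\bd U$?

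The question is motivated by the \emph{Newton map}
\[
N(z)=z-\frac{F(z)}{F'(z)}
\]
of an entire function $F$. All Fatou components of $N$ are simply connected \cite{shi,bfjk14,bfjk18}. When $F$ is a polynomial, the immediate basin of a root reaches infinity through invariant channels, and Hubbard, Schleicher and Sutherland \cite{hss} used them to choose starting points for finding all the roots. Other rational Newton maps are treated in \cite{mam}. For transcendental $F$, Mayer and Schleicher \cite{ms} proved that immediate basins are unbounded, and R\"uckert and Schleicher \cite{rs} studied their invariant accesses under a finiteness assumption on the degree. An unbounded domain, however, need not contain a curve tending to infinity.

The closest earlier work is that of Bara\'nski, Fagella, Jarque and Karpi\'nska \cite{acc}. They proved that a boundary fixed point of $g$ with \emph{finite} angular derivative gives an invariant access to infinity or to a weakly repelling fixed point of $f$. This settles the case of finite degree. In infinite degree they obtained infinitely many invariant accesses when $f|_U$ is \emph{singularly nice}, that is, when $g$ has finite angular derivative throughout a punctured neighbourhood in $\bdd$ of one of its singularities. The fixed points were supplied by a theorem of Bargmann \cite[Theorem~2.32]{barg}. They asked whether infinity is always accessible from an invariant Fatou component of a Newton map \cite[Remark after Corollary~C]{acc}. Later work on the boundaries of such components, for instance \cite{tame,jove,pesin}, makes assumptions on the singular values or on the geometry of $U$. To our knowledge the question has remained open.

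We remove the hypothesis and answer the question affirmatively. This requires boundary fixed points with infinite angular derivative, since for a generic Newton map there are no others (Theorem~D). Along the radius ending at such a point, the hyperbolic distance from $z$ to $g(z)$ is unbounded, so the method of \cite{acc} does not apply. We replace it by a comparison of two positive harmonic functions. The first controls $|g(z)-z|$ and is the Poisson integral of a singular measure. The second controls the oscillation of $\varphi$ and is the Poisson integral of an integrable function. At almost every point for the singular measure, the first dominates the second.

\section{Main Results}

Throughout, $f$, $U$, $\varphi$ and $g=\varphi^{-1}\circ f\circ\varphi$ are as above, and $d=\deg f|_U$. Boundaries are taken in $\clC$. We write $\varphi^*(\zeta)$ and $g^*(\zeta)$ for radial limits at $\zeta\in\bdd$. The terminology is that of \cite{acc}, and statement numbers refer to the arXiv version of that paper.

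\begin{defn}[{\bf Invariant access}]
An \emph{access} to $v\in\bd U$ is a homotopy class of curves that run from $\varphi(0)$ to $v$ and lie in $U$ except for the endpoint $v$. A curve in $U$ that lands at $v$ but starts elsewhere also represents an access, after it is joined to $\varphi(0)$ in $U$. An access is \emph{invariant} if it is represented by both $\gamma$ and $f\circ\gamma$ for some curve $\gamma$.
\end{defn}

If $\varphi^*(\zeta)$ exists, we say that $\zeta$ \emph{corresponds} to the access represented by $t\mapsto\varphi(t\zeta)$. A point $\zeta$ with $g^*(\zeta)=\zeta$ is a \emph{boundary fixed point}. It is \emph{regular} if the angular derivative $g'(\zeta)$ is finite. A \emph{singularity} of $g$ is a point of $\bdd$ across which $g$ has no holomorphic extension. A fixed point $v$ of $f$ is \emph{weakly repelling} if $|f'(v)|>1$ or $f'(v)=1$.

We normalize $\varphi$ in one of two ways, and define a function $Q$ accordingly.
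\begin{enumerate}[(I)]
\item If $f$ has a fixed point in $U$, we arrange that $g(0)=0$ and put
\[
Q(z)=\frac{z+g(z)}{z-g(z)}.
\]
\item Otherwise, we arrange that the Denjoy--Wolff point of $g$ is $1$ and put
\[
Q(z)=\frac{(1-z)(1-g(z))}{g(z)-z}.
\]
\end{enumerate}
In both cases $Q$ is holomorphic in $\D$ and $\Re Q\ge0$ (Lemma~\ref{lem:sigma}).

\begin{defn}[{\bf Fixed point measure}]
The \emph{fixed point measure} of $g$ is the finite positive measure $\sigma$ on $\bdd$ whose Poisson integral is $\Re Q$.
\end{defn}

In case (I), $\sigma$ is the Aleksandrov--Clark measure of $g(z)/z$ at the value $1$; see \cite{cmr}. The atoms of $\sigma$ are the regular boundary fixed points, apart possibly from the Denjoy--Wolff point. Thus \cite[Theorem~A]{acc} describes the atomic part of $\sigma$. Our first result covers the whole measure.

\begin{thmA}
Let $U\subset\C$ be a simply connected invariant Fatou component of a meromorphic map $f$.
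\begin{enumerate}[\rm (a)]
\item For $\sigma$-almost every $\zeta\in\bdd$, the radial limit $\varphi^*(\zeta)$ exists and $\zeta$ corresponds to an invariant access. For almost every $\zeta$ with respect to the non-atomic part of $\sigma$, this is an access to infinity.
\item If $\varphi^*(\zeta)$ exists and is finite, then $g$ has a finite angular derivative at $\zeta$. In particular, every invariant access to a point $v\in\C$ corresponds to a regular boundary fixed point, and $v$ is a weakly repelling fixed point of $f$.
\end{enumerate}
\end{thmA}

\begin{rem*}
By Beurling's theorem \cite[Theorem~9.19]{pom}, $\varphi$ has a finite radial limit outside a set of logarithmic capacity zero. By (b), $g$ has a finite angular derivative outside the same set. This is a necessary condition in Lyubich's problem of deciding which inner functions arise from Fatou components (see \cite{ers}). It also shows that the boundary fixed points of $g$ form a set of capacity zero, so Beurling's theorem says nothing about (a). For entire $f$, the existence of $g^*(\zeta)$ in the situation of (b) is noted in \cite[Lemma~3.11]{jf}.
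\end{rem*}

Let $\IA(U)$ be the set of invariant accesses from $U$. Let $\IA(\infty,U)$ and $\IA(\mathrm{wrfp},U)$ consist of those leading to infinity and to finite weakly repelling fixed points, respectively.

\begin{thmB}
Let $U\subset\C$ be a simply connected invariant Fatou component of a meromorphic map $f$.
\begin{enumerate}[\rm (a)]
\item $\IA(U)=\IA(\infty,U)\cup\IA(\mathrm{wrfp},U)$, and $\IA(\mathrm{wrfp},U)$ is at most countable.
\item If $d=\infty$, then $\IA(U)$ is infinite. More precisely, the points of $\bdd$ that correspond to invariant accesses accumulate at every singularity of $g$.
\item Either $\IA(\infty,U)$ has the cardinality of the continuum, or $\sigma$ is purely atomic. If $\sigma$ is purely atomic and $U$ contains an attracting fixed point of multiplier $\lambda$, then
\[
\sum_{\zeta}\frac1{g'(\zeta)-1}=\frac{1-|\lambda|^2}{|1-\lambda|^2},
\]
where the sum is over the regular boundary fixed points.
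\item If $f$ has only $k<\infty$ poles in $\C$, then each point of $\bd U\cap\C$ has at most $k+1$ invariant accesses. If also $d=\infty$, then $\IA(\infty,U)$ is infinite or infinitely many weakly repelling fixed points are accessible from $U$.
\end{enumerate}
\end{thmB}

\begin{rem*}
In \cite[Theorem~B]{acc}, the equality in (a) is proved for $d<\infty$, and the first assertion of (b) for singularly nice maps. For an arbitrary self-map of $\D$ fixing $0$, the formula in (c) holds only as an inequality, due to Cowen and Pommerenke \cite{cp}.
\end{rem*}

Every finite fixed point of a Newton map is attracting, so all its invariant accesses lead to infinity. As for $f$, we exclude Newton maps of degree less than two.

\begin{corC}
Let $U$ be an invariant Fatou component of the Newton map $N$ of an entire function, and let $d=\deg N|_U$.
\begin{enumerate}[\rm (a)]
\item $U$ has an invariant access to infinity. It has infinitely many if and only if $d=\infty$.
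\item If $N$ has a completely invariant Fatou component different from $U$, then $d\in\{1,2\}$, $U$ has exactly one access to infinity, and exactly $d-1$ poles are accessible from $U$.
\end{enumerate}
\end{corC}

Part (a) answers the question from \cite{acc}. Part (b) rules out the case $d=\infty$, which was left open in \cite[Theorem~D]{acc}. The last result shows that the situation not covered by \cite{acc} is the typical one.

\begin{thmD}
In the space of entire functions with the topology of locally uniform convergence, there is a residual set of functions $F$ with the following properties. The function $F$ has infinitely many zeros, and every invariant Fatou component $U$ of its Newton map $N$ is the immediate basin of one of them. The inner function associated to $N|_U$ has no regular boundary fixed point, $N|_U$ has infinite degree and is not singularly nice, and $\IA(\infty,U)$ has the cardinality of the continuum.
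\end{thmD}

\begin{rem*}
We do not know whether \emph{every} boundary fixed point of $g$ corresponds to an invariant access. Nor do we know whether a finite point can have infinitely many invariant accesses when $f$ has infinitely many poles; compare \cite[Remark after Theorem~B]{acc}.
\end{rem*}

Section~\ref{sec:prelim} collects known results and the basic properties of $\sigma$. Section~\ref{sec:est} contains two estimates for Riemann maps, which do not involve dynamics. Theorems~A and~B are proved in Section~\ref{sec:AB}, and Corollary~C and Theorem~D in Section~\ref{sec:newton}. Section~\ref{sec:ex} gives examples.

\section{Preliminaries}\label{sec:prelim}

\subsection{Accesses}

The following statements are the Correspondence Theorem and Lemma~4.1 of \cite{acc}.

\begin{thm}[{\bf Correspondence Theorem}]\label{thm:corr}
Every access from $U$ corresponds to exactly one point $\zeta\in\bdd$. A curve in $U$ landing at a point of $\bd U$ represents this access if and only if its preimage under $\varphi$ lands at $\zeta$. If two curves from $\varphi(0)$ to $v$ represent different accesses, then exactly two components of the complement of their union meet $\bd U$.
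\end{thm}

We also use the following parts of Theorems~A, B and~D of \cite{acc}.

\begin{thm}[{\bf Bara\'nski--Fagella--Jarque--Karpi\'nska}]\label{thm:bfjk}\
\begin{enumerate}[\rm (a)]
\item An invariant access leads to infinity or to a fixed point of $f$, and it corresponds to a boundary fixed point of $g$.
\item A regular boundary fixed point of $g$ corresponds to an invariant access to infinity or to a weakly repelling fixed point of $f$.
\item If $d<\infty$, then $\IA(U)$ is finite, and it is non-empty unless $U$ is a Siegel disc.
\item Suppose that $f$ is a Newton map with a completely invariant Fatou component different from $U$. Then each point of $\bd U$ has at most one access from $U$. If $d<\infty$, then $d\in\{1,2\}$ and exactly $d-1$ poles are accessible from $U$.
\end{enumerate}
\end{thm}

\subsection{Poisson integrals}

Let $m$ be normalized Lebesgue measure on $\bdd$, and write
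\[
P[\mu](z)=\int_{\bdd}\frac{1-|z|^2}{|\xi-z|^2}\,d\mu(\xi).
\]
Let $\PP$ be the class of functions $P[k\,dm]$ with $k\ge0$ and $k\in L^1(m)$. The next lemma is classical, and (c) is a case of Doob's relative Fatou theorem \cite{doob}. We include the short proof.

\begin{lem}\label{lem:poisson}
Let $h\in\PP$.
\begin{enumerate}[\rm (a)]
\item $(1-|z|)h(z)\to0$ as $|z|\to1$.
\item $h\circ g\in\PP$ for every holomorphic map $g:\D\to\D$.
\item If $\mu$ is a finite positive measure singular with respect to $m$, then $h(t\zeta)/P[\mu](t\zeta)\to0$ as $t\to1^-$ for $\mu$-almost every $\zeta$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $h=P[k\,dm]$. Part (a) follows from the bound $h(z)\le n+2\|(k-n)^+\|_1/(1-|z|)$, valid for every $n$.

For (b), let $h_n=P[\min(k,n)\,dm]$. The functions $h_n\circ g$ are bounded and harmonic, and they increase to $h\circ g$. Each is the Poisson integral of its boundary values, so monotone convergence gives $h\circ g\in\PP$.

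For (c), we may assume $k\ge1$. Put $\nu=k\,dm$. By the differentiation theorem for measures \cite[Chapter~2]{mat}, for $\mu$-almost every $\zeta$ we have $\nu(I)/\mu(I)\to0$ as the arc $I$ centred at $\zeta$ shrinks to $\zeta$. Fix such a $\zeta$ and $\varepsilon>0$, and choose an arc $I_0$ centred at $\zeta$ such that $\nu(I)\le\varepsilon\mu(I)$ for all concentric arcs $I\subset I_0$. The Poisson kernel at $t\zeta$ is a decreasing function of $|\xi-\zeta|$, so integration over its level sets gives $P[\nu|_{I_0}](t\zeta)\le\varepsilon P[\mu](t\zeta)$. The contribution of $\bdd\setminus I_0$ to $h(t\zeta)$ tends to $0$, while $h\ge1$. Hence $h(t\zeta)\le2\varepsilon P[\mu](t\zeta)$ for $t$ close to $1$.
\end{proof}

\subsection{The fixed point measure}

We recall three facts about holomorphic self-maps $g$ of $\D$; see \cite[Chapter~4]{pom} and \cite[Chapters~4 and~5]{sha}. At a boundary fixed point the angular derivative exists and lies in $(0,\infty]$. If $\liminf_{z\to\zeta}(1-|g(z)|)/(1-|z|)<\infty$, then $g$ has a finite angular derivative at $\zeta$ (the Julia--Carath\'eodory Theorem). In case (II), the point $1$ is a regular boundary fixed point and
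\begin{equation}\label{eq:wolff}
\frac{1-|g(z)|^2}{|1-g(z)|^2}\ge\frac{1-|z|^2}{|1-z|^2}\qquad\text{for }z\in\D.
\end{equation}

Studying boundary fixed points through functions of positive real part is a standard device; see for instance \cite{cp,est}. We need the following form of it.

\begin{lem}[{\bf Properties of $\sigma$}]\label{lem:sigma}
Let $g\ne\mathrm{id}$ be an inner function normalized as in {\rm (I)} or {\rm (II)}. Then $Q$ is holomorphic in $\D$, $\Re Q\ge0$, and the following hold.
\begin{enumerate}[\rm (a)]
\item $\sigma$ is singular with respect to $m$, and $|g(z)-z|\,P[\sigma](z)\le4$ for $z\in\D$.
\item Every singularity of $g$ is an accumulation point of $\supp\sigma$.
\item Every atom of $\sigma$ is a regular boundary fixed point. Conversely, every regular boundary fixed point $\zeta$, except possibly $1$ in case {\rm (II)}, is an atom. In case {\rm (I)} its mass is $1/(g'(\zeta)-1)$.
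\end{enumerate}
\end{lem}

\begin{proof}
In case (I), the Schwarz Lemma shows that $z-g(z)$ vanishes only at $0$, where it has a simple zero. In case (II) it does not vanish. So $Q$ is holomorphic. In the two cases, respectively,
\[
\Re Q=\frac{|z|^2-|g|^2}{|g-z|^2},\qquad
\Re Q=\frac{(1-|g|^2)|1-z|^2-(1-|z|^2)|1-g|^2}{2|g-z|^2}.
\]
These expressions are non-negative by the Schwarz Lemma and by \eqref{eq:wolff}. For $m$-almost every $\zeta$ we have $|g^*(\zeta)|=1$ and, by the Riesz uniqueness theorem, $g^*(\zeta)\ne\zeta$. Thus $\Re Q$ has radial limit $0$ almost everywhere, and $\sigma$ is singular. The numerator in the definition of $Q$ has modulus at most $4$, which completes (a).

For (b) we use the Herglotz formula
\begin{equation}\label{eq:herglotz}
Q(z)=i\Im Q(0)+\int_{\bdd}\frac{\xi+z}{\xi-z}\,d\sigma(\xi).
\end{equation}
If $\zeta$ is not an accumulation point of $\supp\sigma$, then $Q$ extends meromorphically to a neighbourhood of $\zeta$. So does $g$, which equals $z(Q-1)/(Q+1)$ in case (I) and $(zQ+1-z)/(Q+1-z)$ in case (II). As $g$ is bounded in $\D$, it has no pole at $\zeta$. Hence $\zeta$ is not a singularity.

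For (c), dominated convergence in \eqref{eq:herglotz} gives $(1-t)Q(t\zeta)\to2\sigma(\{\zeta\})$ as $t\to1^-$. At an atom, therefore, $|g(t\zeta)-t\zeta|\le4/|Q(t\zeta)|=O(1-t)$, so $\zeta$ is a regular boundary fixed point. Conversely, at a regular boundary fixed point,
\[
\frac{g(t\zeta)-t\zeta}{1-t}\to(1-g'(\zeta))\zeta.
\]
Substitute this in the definition of $Q$, assuming $\zeta\ne1$ in case (II). We find that $g'(\zeta)\neq1$ and that $\sigma(\{\zeta\})$ equals $1/(g'(\zeta)-1)$ in case (I) and $|1-\zeta|^2/(2(g'(\zeta)-1))$ in case (II).
\end{proof}

\section{Two estimates for Riemann maps}\label{sec:est}

In this section $U\subsetneq\C$ is any simply connected domain, $\varphi:\D\to U$ is a Riemann map, and $\chi$ is the chordal distance on $\clC$. The first estimate is a pointwise inequality in the spirit of Haj\l asz \cite{haj}. The function $h_0$ in its proof is the Poisson extension of the local Dirichlet integral of Richter and Sundberg \cite{ris}.

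\begin{lem}[{\bf Two-point estimate}]\label{lem:two}
There exists $h\in\PP$ with $h\ge1$ such that
\[
\chi(\varphi(z),\varphi(w))^2\le|1-z\overline w|\,\bigl(h(z)+h(w)\bigr)\qquad\text{for all }z,w\in\D.
\]
\end{lem}

\begin{proof}
Take $b\in\C\setminus U$. A branch of $\sqrt{\varphi-b}$ is univalent and omits a disc, centred at $a$, say. Then $u=1/(\sqrt{\varphi-b}-a)$ is bounded and univalent, so $\int_\D|u'|^2\,dA<\infty$. Moreover, $\varphi$ is a rational function of $u$. Rational maps are Lipschitz in the chordal metric, so there is $L>0$ with
\[
\chi(\varphi(z),\varphi(w))\le L|u(z)-u(w)|.
\]
Define
\[
h_0(z)=\int_\D|u'(\xi)|^2\,\frac{1-|z\xi|^2}{|1-z\overline\xi|^2}\,dA(\xi).
\]
For fixed $\xi$ the kernel equals $\Re\bigl((1+z\overline\xi)/(1-z\overline\xi)\bigr)$. It is a positive harmonic function of $z$ on $\overline\D$, with value $1$ at $0$. By Tonelli's theorem, $h_0\in\PP$.

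Let $z,p\in\D$. If $|\xi-p|<(1-|p|)/2$, then $1-|z\xi|^2\ge(1-|p|)/2$ and $|1-z\overline\xi|\le\frac32|1-z\overline p|$. So on this disc the kernel is at least $\frac29(1-|p|)/|1-z\overline p|^2$. The sub-mean value inequality for $|u'|^2$ on the same disc gives
\begin{equation}\label{eq:der}
|u'(p)|\le3\sqrt{h_0(z)}\;\frac{|1-z\overline p|}{(1-|p|)^{3/2}}.
\end{equation}

Now fix $z,w\in\D$ and put $\delta=|1-z\overline w|/2\in(0,1)$. We join $z$ to $w$ by the polygonal line with vertices $z$, $(1-\delta)z$, $(1-\delta)w$, $w$.

On the first segment, $p=(1-s)z$ with $0<s\le\delta$. Here $|1-z\overline p|\le1-|p|^2\le2(1-|p|)$ and $1-|p|\ge s$. By \eqref{eq:der}, $|u'(p)|\le6\sqrt{h_0(z)/s}$, so the integral of $|u'|$ over the segment is at most $12\sqrt{\delta h_0(z)}$. In the same way, the last segment contributes at most $12\sqrt{\delta h_0(w)}$.

On the middle segment, $p=(1-\delta)x$ with $x\in[z,w]$. Here $1-|p|\ge\delta$. Since $1-|z|\le2\delta$, we also have
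\[
|1-z\overline p|\le\delta+\max\bigl(1-|z|^2,\,|1-z\overline w|\bigr)\le5\delta.
\]
Thus $|u'(p)|\le15\sqrt{h_0(z)/\delta}$. The segment has length at most $|z-w|\le2\delta$, so it contributes at most $30\sqrt{\delta h_0(z)}$.

Altogether, $|u(z)-u(w)|^2\le42^2\cdot2\delta\,(h_0(z)+h_0(w))$. We take $h=1+(42L)^2h_0$.
\end{proof}

Let $G_\Omega$ denote the Green function of a domain $\Omega$. The next lemma says that the part of $\D$ on which $\varphi$ is close to a given radial limit is \emph{thick} at the corresponding boundary point. For the relation of thickness to minimal thinness and to angular derivatives, see \cite{bur,ik}.

\begin{lem}[{\bf Thickness of accesses}]\label{lem:thick}
Suppose that $\varphi^*(\zeta)=v\in\clC$. Let $B$ be a chordal disc centred at $v$ whose closure does not contain $\bd U$, and let $\Omega$ be the component of $\varphi^{-1}(B)$ containing $t\zeta$ for $t$ close to $1$. Then $\Omega$ is simply connected, and there is $x\in\Omega$ with
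\[
\liminf_{t\to1^-}\frac{G_\Omega(x,t\zeta)}{1-t}>0.
\]
\end{lem}

\begin{proof}
The continua $\clC\setminus U$ and $\clC\setminus B$ intersect, and $\varphi(\Omega)$ is a component of the complement of their union. Hence $\Omega$ is simply connected.

Let $r$ be the radius of $B$, and let $h$ be given by Lemma~\ref{lem:two}. We claim that there is $c>0$ such that
\begin{equation}\label{eq:bdry}
|\xi-\zeta|\,h(\xi)\ge c\qquad\text{for all }\xi\in\D\cap\bd\Omega.
\end{equation}
For such $\xi$ we have $\chi(\varphi(\xi),v)=r$. Put $\delta=|\xi-\zeta|$. As $h\ge1$, it suffices to consider small $\delta$. Let $w=(1-\delta)\zeta$, so that $|1-\xi\overline w|\le2\delta$. For small $\delta$ we have $\chi(\varphi(w),v)\le r/2$ and, by Lemma~\ref{lem:poisson}(a), $\delta h(w)\le r^2/16$. Lemma~\ref{lem:two} then gives $r^2/4\le2\delta h(\xi)+r^2/8$, which proves \eqref{eq:bdry}.

A radial limit of a univalent map is also an angular limit \cite[Section~4.1]{pom}. So for $t$ close to $1$, the pseudo-hyperbolic disc of radius $1/2$ about $y=t\zeta$ lies in $\Omega$. For $\xi\in\D\cap\bd\Omega$, the number $\rho=|\xi-y|/|1-\xi\overline y|$ is therefore at least $1/2$. We also have $|1-\xi\overline y|=|\zeta-t\xi|\ge|\zeta-\xi|/2$ and $1-|\xi|\le|\zeta-\xi|$. Hence
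\[
G_\D(\xi,y)=\log\frac1\rho\le2(1-\rho^2)=\frac{2(1-|\xi|^2)(1-t^2)}{|1-\xi\overline y|^2}\le\frac{32(1-t)}{|\xi-\zeta|}\le\frac{32}{c}(1-t)h(\xi).
\]
It follows that the harmonic function $G_\D(\cdot,y)-G_\Omega(\cdot,y)-\frac{32}c(1-t)h$ on $\Omega$ has non-positive upper limit at every point of $\D\cap\bd\Omega$. The same holds at the points of $\bdd\cap\bd\Omega$, where $G_\D(\cdot,y)$ tends to $0$. By the maximum principle, the function is non-positive in $\Omega$. Evaluating at $x=s\zeta\in\Omega$ and letting $t\to1^-$, we obtain
\[
\liminf_{t\to1^-}\frac{G_\Omega(s\zeta,t\zeta)}{1-t}\ge\frac{1+s}{1-s}-\frac{32}{c}\,h(s\zeta).
\]
By Lemma~\ref{lem:poisson}(a), the right-hand side is positive when $s$ is close to $1$.
\end{proof}

\section{Proofs of Theorems A and B}\label{sec:AB}

The main step uses no information about $f$ outside $U$.

\begin{prop}[{\bf Almost fixed rays}]\label{prop:main}
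Let $U\subsetneq\C$ be a simply connected domain, and let $f:U\to U$ be a holomorphic map other than the identity. Suppose that $g=\varphi^{-1}\circ f\circ\varphi$ is inner, and let $\sigma$ be its fixed point measure. Then for $\sigma$-almost every $\zeta$,
\[
g(t\zeta)\to\zeta\quad\text{and}\quad\chi\bigl(f(\varphi(t\zeta)),\varphi(t\zeta)\bigr)\to0\qquad\text{as }t\to1^-.
\]
\end{prop}

\begin{proof}
We may assume $\sigma\ne0$. Let $h$ be given by Lemma~\ref{lem:two} and put $H=h+h\circ g$. Then $H\ge1$, and $H\in\PP$ by Lemma~\ref{lem:poisson}(b). By Lemma~\ref{lem:sigma}(a),
\[
|1-z\overline{g(z)}|\le1-|z|^2+|g(z)-z|\le1-|z|^2+\frac4{P[\sigma](z)}.
\]
Lemma~\ref{lem:two} with $w=g(z)$ now gives
\[
\chi\bigl(f(\varphi(z)),\varphi(z)\bigr)^2\le(1-|z|^2)H(z)+\frac{4H(z)}{P[\sigma](z)}.
\]
The first term tends to $0$ as $|z|\to1$, by Lemma~\ref{lem:poisson}(a). Since $\sigma$ is singular, Lemma~\ref{lem:poisson}(c) shows that the second term tends to $0$ along the radius to $\sigma$-almost every $\zeta$. Along such a radius we also have $|g(z)-z|\le4H(z)/P[\sigma](z)\to0$.
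\end{proof}

We return to the case of a meromorphic map $f$ and its Fatou component $U$.

\begin{proof}[Proof of Theorem \rm A]
We begin with (b). Let $\gamma(t)=\varphi(t\zeta)$, $v=\varphi^*(\zeta)\in\C$ and $v'=f(v)\in\clC$. The point $v'$ lies in the Julia set and $f\circ\gamma$ lands at it, so $v'\in\bd U$. Let $\zeta'\in\bdd$ correspond to the access represented by $f\circ\gamma$, and put $\gamma'(t)=\varphi(t\zeta')$.

Choose a small chordal disc $B$ centred at $v'$ and a neighbourhood $B_0$ of $v$ such that $f:B_0\to B$ is proper, $v$ is the only preimage of $v'$ in $B_0$, and $B_0\setminus\{v\}$ contains no critical point. Let $\Omega$ and $x$ be given by Lemma~\ref{lem:thick} for $\zeta'$ and $B$, and put $W=\varphi(\Omega)$.

The curves $f\circ\gamma$ and $\gamma'$ represent the same access. So there is a homotopy $K:[0,1]^2\to U\cup\{v'\}$ between them (after joining $f\circ\gamma$ to $\varphi(0)$), with $K(1,\cdot)=v'$ and $K([0,1)\times[0,1])\subset U$. For $t_0$ close to $1$, the set $K([t_0,1)\times[0,1])$ is a connected subset of $U\cap B$ containing a tail of $\gamma'$. Hence it lies in $W$.

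The domain $W$ is simply connected and omits $v'$. Therefore $f$ has an inverse branch $\psi:W\to B_0$ with $\psi(f(\gamma(t)))=\gamma(t)$ for $t$ close to $1$. The set $\psi(W)$ is connected, lies in the Fatou set and meets $U$, so $\psi(W)\subset U$. Moreover, $\psi(z)\to v$ as $z\to v'$. Thus $\psi\circ K$, extended by the value $v$ for $t=1$, is a homotopy between tails of $\gamma$ and $\psi\circ\gamma'$. As $U$ is simply connected, these two curves represent the same access.

Let $\Psi=\varphi^{-1}\circ\psi\circ\varphi:\Omega\to\D$ and $y_t=\Psi(t\zeta')$. Then $g(y_t)=t\zeta'$, and $y_t\to\zeta$ by Theorem~\ref{thm:corr}. The map $\Psi$ is univalent. By Lemma~\ref{lem:thick} and the monotonicity of Green functions, there are $c,C>0$ such that for $t$ close to $1$,
\[
c\,(1-|g(y_t)|)=c\,(1-t)\le G_\Omega(x,t\zeta')\le G_\D(\Psi(x),y_t)\le C(1-|y_t|).
\]
By the Julia--Carath\'eodory Theorem, $g$ has a finite angular derivative at $\zeta$.

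If the access corresponding to $\zeta$ is invariant, then $\zeta$ is a boundary fixed point by Theorem~\ref{thm:bfjk}(a). We have just shown that it is regular, so $v$ is weakly repelling by Theorem~\ref{thm:bfjk}(b). This proves (b).

To prove (a), let $\zeta$ satisfy the conclusion of Proposition~\ref{prop:main}, and let $\gamma(t)=\varphi(t\zeta)$. The limit set of $\gamma(t)$ as $t\to1^-$ is a non-empty connected compact subset of $\bd U$. Since $\chi(f(\gamma(t)),\gamma(t))\to0$ and $f:\C\to\clC$ is continuous, every finite point of the limit set is fixed by $f$. The limit set is thus countable, and so it is a single point $v$.

Both $\gamma$ and $f\circ\gamma$ land at $v$. Their preimages under $\varphi$ are the curves $t\mapsto t\zeta$ and $t\mapsto g(t\zeta)$, and both land at $\zeta$. By Theorem~\ref{thm:corr}, $\gamma$ and $f\circ\gamma$ represent the same access, which is therefore invariant.

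If $v\ne\infty$, then $\zeta$ is a regular boundary fixed point by (b). By Lemma~\ref{lem:sigma}(c) there are at most countably many such points, so they form a null set for the non-atomic part of $\sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \rm B]
Part (a) follows from Theorem~A(b), since the regular boundary fixed points form an at most countable set.

For (b), let $\zeta^*$ be a singularity of $g$. By Lemma~\ref{lem:sigma}(b), every punctured neighbourhood of $\zeta^*$ has positive $\sigma$-measure. By Theorem~A(a), it contains a point corresponding to an invariant access. An inner function without singularities is a finite Blaschke product, so $g$ has a singularity when $d=\infty$. Distinct points of $\bdd$ correspond to distinct accesses, and (b) follows.

For (c), suppose first that $\sigma$ has a non-zero non-atomic part. By Theorem~A(a), there is an uncountable Borel set of points corresponding to invariant accesses to infinity. Such a set has the cardinality of the continuum. Suppose next that $\sigma$ is purely atomic and that we are in case (I), with $g'(0)=\lambda$. The total mass of $\sigma$ is
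\[
\Re Q(0)=\Re\frac{1+\lambda}{1-\lambda}=\frac{1-|\lambda|^2}{|1-\lambda|^2},
\]
and the formula follows from Lemma~\ref{lem:sigma}(c).

For (d), suppose that $\zeta_1,\dots,\zeta_n$, with $n\ge2$, correspond to distinct invariant accesses to $v\in\C$. Then $f(v)=v$ and $g^*(\zeta_j)=\zeta_j$. The arcs $\gamma_j=\varphi([0,\zeta_j))\cup\{v\}$ meet only at their endpoints. They divide the sphere into $n$ Jordan domains, of which $n-1$ are bounded. We show that each bounded one contains a pole.

Let $D$ be one of them, bounded by $\Gamma=\gamma_i\cup\gamma_j$, and suppose that it contains no pole. By Theorem~\ref{thm:corr}, the curves $f\circ\gamma_i$ and $f\circ\gamma_j$ represent the same accesses as $\gamma_i$ and $\gamma_j$. Hence the loops $f\circ\Gamma$ and $\Gamma$ are homotopic in $U\cup\{v\}$. Let $X=D\cup U\cup\{v\}$. Every point of $\C\setminus X$ has index zero with respect to $\Gamma$, and so also with respect to $f\circ\Gamma$. The argument principle gives $f(D)\subset X$, and therefore $f(X)\subset X$.

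By Theorem~\ref{thm:corr}, both components of $\clC\setminus\Gamma$ meet $\bd U$. The exterior one thus contains infinitely many points of the continuum $\bd U$, and none of these lies in $X$. By Montel's theorem, $D$ is contained in the Fatou set. This is impossible, since $D$ meets $\bd U$. Hence $n\le k+1$. The last assertion of (d) now follows from (a) and (b).
\end{proof}

\section{Newton maps: proofs of Corollary C and Theorem D}\label{sec:newton}

\begin{proof}[Proof of Corollary \rm C]
The component $U$ is simply connected \cite{shi,bfjk14,bfjk18}. It lies in $\C$, because infinity is an essential singularity or a weakly repelling fixed point of $N$. The finite fixed points of $N$ are the zeros of $F$, and they are attracting. Hence $U$ is not a Siegel disc and $\IA(U)=\IA(\infty,U)$. This set is finite and non-empty if $d<\infty$, by Theorem~\ref{thm:bfjk}(c). It is infinite if $d=\infty$, by Theorem~B(b). This proves (a).

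In the situation of (b), Theorem~\ref{thm:bfjk}(d) shows that $U$ has at most one access to infinity. By (a), it has exactly one, and $d<\infty$. The remaining assertions follow from Theorem~\ref{thm:bfjk}(d).
\end{proof}

For Theorem~D, we place poles of $N$ densely along large circles. For $j\ge1$, let $\mathcal G_j$ be the set of non-constant entire functions $F$ for which there is $R>j$ with the following property: for every $z$ with $|z|=R$ there is $p\in\C$ such that
\begin{equation}\label{eq:Gj}
F'(p)=0\ne F(p),\qquad|z-p|<1,\qquad j\,|z-p|\,|F'(z)|<|F(z)|.
\end{equation}

\begin{lem}\label{lem:dense}
The set $\mathcal G_j$ is open. For every non-constant entire function $F$ and every compact set $E\subset\C$, there are polynomials $q_n$ tending to $0$ uniformly on $E$ such that $Fe^{q_n}\in\mathcal G_j$ for large $n$.
\end{lem}

\begin{proof}
By compactness of the circle, finitely many points $p$ suffice in \eqref{eq:Gj}. By Hurwitz's theorem, they move only slightly under a small perturbation of $F$. So $\mathcal G_j$ is open.

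Given $F$ and $E$, choose $R>j$ such that $E\subset\{|z|\le R\}$ and $FF'$ has no zero on the circle $|z|=R$. Put $q_n(z)=z^{n+1}/((n+1)R^n)$, so that $|q_n|\le R/(n+1)$ on $E$. The logarithmic derivative of $Fe^{q_n}$ is
\[
L_n(z)=L(z)+(z/R)^n,\qquad\text{where }L=F'/F.
\]
The functions $L_n$ are uniformly bounded on the circle. It is therefore enough to show that the distance from $z$ to the zero set of $L_n$ tends to $0$ uniformly on the circle.

Suppose this fails along points $z_n$ of the circle. Passing to a subsequence, we may assume that $z_n\to z_*$ and $(z_n/R)^n\to\omega$, where $|\omega|=1$. Then
\[
L_n\bigl(z_n(1+s/n)\bigr)\to L(z_*)+\omega e^s
\]
locally uniformly for $s\in\C$. The limit has a zero, because $L(z_*)\ne0$. By Hurwitz's theorem, $L_n$ has a zero at distance $O(1/n)$ from $z_n$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \rm D]
By Lemma~\ref{lem:dense}, each $\mathcal G_j$ is open and dense. So is the set of non-constant entire functions with at least $j$ distinct zeros. Hence the functions in $\bigcap_j\mathcal G_j$ with infinitely many zeros form a residual set.

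Let $F\in\bigcap_j\mathcal G_j$, and let $R_j>j$ be the corresponding radii. The points $p$ in \eqref{eq:Gj} are poles of $N$, so $N$ has infinitely many poles and is transcendental. Let $U$ be an invariant Fatou component of $N$, and suppose that $g$ has a regular boundary fixed point $\zeta$.

By Theorem~\ref{thm:bfjk}(b), the curve $\gamma(t)=\varphi(t\zeta)$ tends to infinity. We have $g(t\zeta)=\zeta-(g'(\zeta)+o(1))(1-t)\zeta$ with $0<g'(\zeta)<\infty$. Therefore the hyperbolic distance
\[
\varrho_U\bigl(\gamma(t),N(\gamma(t))\bigr)=\varrho_\D(t\zeta,g(t\zeta))
\]
is bounded. On the other hand, for large $j$ the curve $\gamma$ contains a point $z$ with $|z|=R_j$. By \eqref{eq:Gj}, there is a pole $p$ with $j|z-p|<|N(z)-z|$, and $p\notin U$. By Koebe's theorem, the hyperbolic density of $U$ at a point $\xi$ is at least
\[
\frac1{2\dist(\xi,\bd U)}\ge\frac1{2(|\xi-z|+|z-p|)}.
\]
Integrating, we get $\varrho_U(z,N(z))\ge\frac12\log(1+j)$, a contradiction for large $j$.

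Thus $g$ has no regular boundary fixed point. This excludes case (II), so $U$ contains a fixed point of $N$ and is the immediate basin of a zero of $F$. The formula in Theorem~B(c) cannot hold, as its left-hand side is an empty sum. Hence $\IA(\infty,U)$ has the cardinality of the continuum, and $d=\infty$ by Theorem~\ref{thm:bfjk}(c). Finally, by Theorem~B(b) and Theorem~\ref{thm:bfjk}(a), boundary fixed points accumulate at every singularity of $g$. All of them have infinite angular derivative, so $N|_U$ is not singularly nice.
\end{proof}

\section{Examples}\label{sec:ex}

\begin{ex}
Let $N$ be the Newton map of $F(z)=z+e^z$, and let $U$ be the immediate basin of a non-real zero. Then $\deg N|_U=2$, the basin $U$ has exactly one access to infinity, this access is invariant, and exactly one pole is accessible from $U$.
\end{ex}

\begin{proof}
The immediate basin of the real zero is completely invariant \cite[Example~7.4]{acc}. The zeros of $F$ are simple, so $U$ contains a superattracting fixed point and $\deg N|_U\ge2$. The claims follow from Corollary~C.
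\end{proof}

In \cite{acc}, the value of the degree and the count of poles were obtained only conditionally, from a property suggested by computer pictures.

\begin{ex}
There is an entire function $F$ with a single zero whose immediate basin has a continuum of invariant accesses to infinity, although the associated inner function has no regular boundary fixed point.
\end{ex}

\begin{proof}
By Lemma~\ref{lem:dense}, the entire functions $q$ with $ze^{q(z)}\in\mathcal G_j$ form an open dense set. By Baire's theorem, there is $q$ such that $F(z)=ze^{q(z)}$ belongs to every $\mathcal G_j$. The proof of Theorem~D applies to this function.
\end{proof}

\end{document}
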